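\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\II}{\mathbf I}
\newcommand{\VV}{\mathbf V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\title[Inverse Gr\"obner basis problem]{The inverse Gr\"obner basis problem in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

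\begin{abstract}
Every pure, strongly connected simplicial complex is shown to be the initial complex of a prime ideal, over any field and for any monomial order that respects total degree. This answers a question of Kalkbrener and Sturmfels. The statement fails for homogeneous primes and for the lexicographic order, and in both cases we determine exactly which complexes occur.
\end{abstract}
\maketitle

\section*{Introduction}

Which monomial ideals are, up to radical, initial ideals of prime ideals? Kalkbrener and Sturmfels \cite[Theorem 1]{KS} showed that such an ideal must be equidimensional and connected in codimension one. In other words, its simplicial complex must be pure and strongly connected. They asked whether the converse holds.

In 1998 Dalbec settled the case of the ideal of all square-free monomials of a fixed degree (see the introduction of \cite{T}). Taylor \cite{T} settled the case of Cohen--Macaulay ideals of codimension two, for orders that respect total degree. Her prime ideal, a second generic link, has coefficients in a transcendental extension of the ground field, and she left open whether the extension can be avoided. The later work that we know of strengthens the necessary condition \cite{V} or treats initial ideals that are themselves square-free \cite{CV,CDV,HTVW}. We prove the full converse.

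\begin{theorem}\label{thm:main}
Let $R=k[x_1,\ldots,x_n]$, where $k$ is any field, and fix a monomial order that respects total degree. Let $I\neq R$ be a monomial ideal. There is a prime ideal $P\subseteq R$ with $\sqrt{\ini(P)}=\sqrt I$ if and only if $R/I$ is equidimensional and connected in codimension one.
\end{theorem}

The prime can be chosen to be defined over the prime field and to remain prime over every extension of it. The same is true in the next two theorems. Even when $I$ is square-free and Cohen--Macaulay of codimension two, neither the radical on $\ini(P)$ nor the hypothesis on the order can be dropped (Examples~\ref{ex:radical} and~\ref{ex:order}).

Like Taylor's, the prime in Theorem~\ref{thm:main} need not be homogeneous. For homogeneous primes the converse is false, even if we may choose the order (Example~\ref{ex:homog}). The correct statement is the following.

\begin{theorem}\label{thm:homog}
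Let $k$ be any field and let $\D\ne\{\emptyset\}$ be a simplicial complex. Then $\D$ is the initial complex of a homogeneous prime ideal, for some monomial order, if and only if $\D$ is pure and its vertices can be listed as $v_1,\ldots,v_m$ so that
\begin{enumerate}
\item the link of $v_1$ is strongly connected, and
\item for $i>1$, every strong component of the link of $v_i$ contains one of $v_1,\ldots,v_{i-1}$.
\end{enumerate}
\end{theorem}

There is also a simple answer for the lexicographic order.

\begin{theorem}\label{thm:lex}
Let $k$ be any field and give $R$ the lexicographic order with $x_1<\cdots<x_n$. A complex $\D$ is the initial complex of a prime ideal if and only if $\D$ is pure and, for each $i$, all facets of $\D|_{\{1,\ldots,i\}}$ have the same link in $\D$. If $1$ and $2$ are vertices of $\D$, the prime can be taken homogeneous if and only if, in addition, $\{1,2\}\in\D$.
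\end{theorem}

All three results come from one classification, Theorems~\ref{thm:suff} and~\ref{thm:nec}. It describes the initial complexes of primes, and of homogeneous primes, for every product of positively weighted orders.

The proofs have two ingredients. The first is a way to modify an irreducible variety so that its degeneration acquires exactly one new, prescribed component. One may view it as a geometric vertex decomposition \cite{KMY} run backwards, or as an analogue of placing a new vertex in a regular triangulation \cite[Chapter 8]{St}. The second is Grothendieck's connectedness theorem. It was applied to initial ideals in Taylor's appendix to \cite{H} and in \cite{V}, and we apply it at other points of a two-parameter degeneration.

Section 1 gathers what we need about degenerations. Section 2 contains the key construction. In Section 3 we realize complexes and prove Theorem~\ref{thm:main}. In Section 4 we show that our conditions are necessary and deduce Theorems~\ref{thm:homog} and~\ref{thm:lex}. Section 5 consists of examples.

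We end the introduction with notation. For a finite set $V$ we write $k[V]=k[x_i:i\in V]$. Given a monomial order, the \emph{initial complex} $\D(J)$ of a proper ideal $J\subseteq k[V]$ consists of the sets $F\subseteq V$ such that $\ini(J)$ contains no monomial of $k[F]$. Its Stanley--Reisner ideal is $\sqrt{\ini(J)}$. Every complex contains $\emptyset$, but not every element of $V$ need be a vertex. The \emph{restriction} $\D|_W$ consists of the faces contained in $W$, and the \emph{link} of a face $H$ is $\lk_\D H=\{E: E\cap H=\emptyset,\ E\cup H\in\D\}$. A \emph{ridge} is a facet with one vertex removed. Two distinct facets are \emph{adjacent} if they have a ridge in common. Adjacency generates an equivalence relation on the facets, whose classes are the \emph{strong components}. A complex is \emph{strongly connected} if it has only one strong component. It is then \emph{pure}, that is, all its facets have the same size.

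\section{Degenerations by a weight}

Let $\om\in\RR^V$. The \emph{weight} of $x^a$ is $\om\cdot a$. We write $\ini_\om(f)$ for the sum of the terms of $f$ of largest weight, and $\ini_\om(J)=\langle \ini_\om(f):f\in J\rangle$. A monomial order \emph{refines} $\om$ if monomials of larger weight are larger. In that case $\D(\ini_\om J)=\D(J)$. For any order, $\D(J)$ depends only on $\sqrt J$, its largest faces have $\dim k[V]/J$ elements, and $\D(J\cap J')=\D(J)\cup\D(J')$.

Given finitely many homogeneous ideals and finitely many monomials, a real vector $\om$ can be replaced by an integer vector that gives the same initial ideals and compares the weights of the monomials in the same way. Indeed, it suffices to preserve finitely many rational linear equations and strict inequalities. See \cite[Chapters 1 and 2]{St} for this background.

If $\om$ is integral and $A=k[V]/P$ is a domain, set
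\begin{equation}\label{eq:rees}
S=k[t,\ t^{\om_i}x_i: i\in V]\subseteq A[t,t^{-1}].
\end{equation}
Then $S$ is a domain of dimension $\dim A+1$ and $S/tS=k[V]/\ini_\om(P)$. So $\ini_\om(P)$ is equidimensional, of dimension $\dim A$.

We use two connectedness theorems. The first is due to Kalkbrener and Sturmfels for algebraically closed fields.

\begin{theorem}[{\cite[Theorem 1]{KS}, \cite[Theorem 2.5]{V}}]\label{thm:KS}
Over any field and for any monomial order, the initial complex of a prime ideal is pure and strongly connected.
\end{theorem}

\begin{theorem}[Grothendieck]\label{thm:groth}
Let $T$ be a normal domain of dimension $d+2$, finitely generated over a field. Suppose that $\dim T/(s,t)=d$, and let $\fM$ be a prime containing $s$ and $t$. Then any two minimal primes of $(s,t)$ contained in $\fM$ are joined by a sequence of such primes in which consecutive members satisfy $\dim T/(\fP+\fP')\ge d-1$.
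\end{theorem}

This is \cite[Theorem 19.2.9 and Lemma 19.3.1]{BS} applied to the completion of $T_\fM$, which is a domain because $T_\fM$ is normal and excellent \cite[7.8.3]{EGA}.

From here to the end of Section 2, $k$ is a perfect field. A \emph{cone} is a nonempty subset $X$ of $\A^V=\bar k^V$ defined by homogeneous polynomials over $k$. Its ideal in $k[V]$ is $\II(X)$. \emph{Irreducible} always means irreducible over $\bar k$, so that $\II(X)$ remains prime over every extension of $k$. We set $\D(X)=\D(\II(X))$ and $X_\om=\VV(\ini_\om\II(X))$, where $\VV$ denotes the zero set.

\begin{lemma}\label{lem:proj}
Let $X'\subseteq\A^V\times\A^1$ be an irreducible cone, let $z$ be the last coordinate, and let $\om$ assign a weight to every coordinate. Let $\pi$ be the projection to $\A^V$ and let $X$ be the closure of $\pi(X')$. Suppose that $\II(X')$ contains
$$\Psi=qz^j+f_1z^{j-1}+\cdots+f_j,\qquad q,f_i\in k[V],$$
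where $q$ is $\om$-homogeneous and no term of $\Psi$ has larger weight than $qz^j$. Then $X_\om\setminus\VV(q)\subseteq\pi(X'_\om)\subseteq X_\om$.
\end{lemma}

\begin{proof}
The second inclusion holds because $\II(X)\subseteq\II(X')$. For the first we may take $\om$ integral. Let $S\subseteq S'=S[t^{\om_z}z]$ be the rings (\ref{eq:rees}) of $X$ and $X'$. Let $\mu$ be the weight of $q$ and put $\tilde q=t^\mu q\in S$. Multiplying $\Psi$ by $t^{\mu+j\om_z}$ shows that $S'[1/\tilde q]$ is integral over $S[1/\tilde q]$. Now apply lying over to the primes containing $t$.
\end{proof}

\section{Attaching a component}

The next theorem attaches a new component to $X_\om$ along a divisor $D$ that lies in $X$ itself. Its second assertion keeps enough divisors inside the new variety for the process to be repeated. Fix $v\in V$ and let $\mathbf e_v$ be the corresponding unit vector. If $x_v$ vanishes on a cone $C$, write $C^+=C+\bar k\,\mathbf e_v$.

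\begin{theorem}\label{thm:attach}
Let $\om\in\RR^V$, and let $D\subseteq X\subseteq\A^V$ be irreducible cones of dimensions $d-1$ and $d$. Assume that $\II(D)$ is $\om$-homogeneous, that $x_v\in\II(D)$, and that $x_g\notin\II(D)$ for some $g$ with $\om_g<\om_v$. Let $\mathcal D$ be a finite set of irreducible cones of dimension $d-1$ in $X$, and $\mathcal C$ a finite set of irreducible cones of dimension $d-2$ in $D$. Then there is an irreducible cone $Y\subseteq\A^V$ of dimension $d$ such that
\begin{enumerate}
\item $Y_\om=X_\om\cup D^+$, and
\item $Y$ contains $D$, every member of $\mathcal D$, and $C^+$ for every $C\in\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
We adjoin an algebraic function $z$ on $X$ that takes both of the values $0$ and $\infty$ along $D$, and then we add $z$ to $x_v$.

\smallskip\noindent\emph{Step 1: the equation for $z$.}
Let $A=k[V]/\II(X)$, and let $\fq\subseteq A$ be the height one prime of $D$. Choose a nonzero form $f\in\fq$. Since $\fq$ is minimal over $f$, there are an integer $j\geq1$ and a form $b\notin\fq$ with $b\fq^j\subseteq fA$. Choose a form $s\notin\fq$ that vanishes on all members of $\mathcal C$ and on all members of $\mathcal D$ other than $D$.

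We may assume that $\sigma=s/x_g^{\deg s}$ is not constant. Indeed, $f/x_g^{\deg f}$ is not constant, since it is nonzero and vanishes along $D$, and if necessary we replace $s$ by $s(x_g^{\deg f}+f)$. Hence the function field $\bar k(X)$ has a $\ZZ$-valued valuation $\nu$ with $\nu(\sigma)>0$. Fix $N\ge1$ so large that the degree zero function
$$\eta=\sigma^N\,b\,x_g^{\deg f-\deg b}/f$$
satisfies $\nu(\eta)\ge\nu(\sigma)$.

Let $p>\nu(\sigma)$ be a prime number, to be taken large. If $\zeta^p=\eta\zeta+\sigma$, then any extension of $\nu$ has $\nu(\zeta)>0$, and therefore $p\,\nu(\zeta)=\nu(\sigma)$. So $\zeta$ has degree $p$ over $\bar k(X)$. Put $m=N\deg s+\deg b-\deg f$. The minimal equation of $z=x_g\zeta$ over $\bar k(X)$ is
\begin{equation}\label{eq:z}
z^p-hz-a=0,\qquad h=\frac{b\,s^Nx_g^{\,p-1-m}}{f},\quad a=s\,x_g^{\,p-\deg s}.
\end{equation}
For large $p$ the exponents are positive. The equation is homogeneous when $\deg z=1$. Thus $A[z]$ is the coordinate ring of an irreducible cone $X'\subseteq X\times\A^1$ of dimension $d$ that dominates $X$.

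Give $z$ the weight $\om_v$. Choose finitely many generators $q_i$ of $\II(D)$ that are homogeneous and $\om$-homogeneous, and write $bq_i^j=fc_i$ in $A$. Represent $s$ and the $c_i$ by fixed forms in $k[V]$. Multiplying (\ref{eq:z}) by $q_i^j$ shows that $\II(X')$ contains
\begin{equation}\label{eq:Phi}
\Phi_i=q_i^jz^p-c_is^Nx_g^{\,p-1-m}z-q_i^js\,x_g^{\,p-\deg s}.
\end{equation}
As $p$ grows, the first summand has weight $p\om_v+O(1)$, while the terms of the other two have weight $p\om_g+O(1)$. We fix $p$ so large that $\ini_\om(\Phi_i)=q_i^jz^p$ for all $i$.

\smallskip\noindent\emph{Step 2: subvarieties of $X'$.}
Let $\overline{X'}$ be the closure of $X'$ in $X\times\PP^1$. It maps onto $X$. By (\ref{eq:Phi}),
\begin{equation}\label{eq:fibre}
\text{the fibre of $\overline{X'}$ over each point of $(X\cap\VV(s))\setminus D$ is $\{0\}$.}
\end{equation}
Hence $D'\times0\subseteq X'$ for all $D'\in\mathcal D$ other than $D$.

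The open set $W=X\setminus\VV(bsx_g)$ meets $D$. The function $h^{-1}$ is regular on $W$ and vanishes on $D\cap W$. Use coordinates $[z:y]$ on $\PP^1$, and consider the hypersurface
$$h^{-1}z^p-zy^{p-1}-ah^{-1}y^p=0$$
in $W\times\PP^1$. Its components have dimension $d$ and its fibres over $W$ are finite, so every component dominates $W$. Since (\ref{eq:z}) is irreducible, this hypersurface is the part of $\overline{X'}$ over $W$. Over $D\cap W$ its equation is $zy^{p-1}=0$. Therefore
\begin{equation}\label{eq:both}
D\times\{0,\infty\}\subseteq\overline{X'}.
\end{equation}

Now let $C\in\mathcal C$. By (\ref{eq:both}), $C\times\infty$ lies in an irreducible component $M$ of $\overline{X'}\cap\VV(s)$, and $\dim M=d-1$. If the image of $M$ in $X$ were not contained in $D$, then (\ref{eq:fibre}) would give $M\subseteq X\times0$, which is false. So the image is contained in $D\cap\VV(s)$, which has dimension $d-2$. The image is irreducible and contains $C$, so it equals $C$. Hence $M=C\times\PP^1$, and $C\times\A^1\subseteq X'$.

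\smallskip\noindent\emph{Step 3: the degeneration of $X'$.}
We claim that
\begin{equation}\label{eq:deg}
X'_\om=(X_\om\times0)\cup(D\times\A^1).
\end{equation}
The inclusion $\subseteq$ holds because $\ini_\om\II(X')$ contains $\ini_\om\II(X)$ and all the $q_i^jz^p$. Lemma~\ref{lem:proj}, applied to each $\Phi_i$, then gives $(X_\om\setminus D)\times0\subseteq X'_\om$. All components of $X_\om$ have dimension $d$, so $X_\om\times0\subseteq X'_\om$.

All components of $X'_\om$ have dimension $d$ as well. So if $D\times\A^1\not\subseteq X'_\om$, then $z$ vanishes on $X'_\om$. In that case $\II(X')$ contains a form whose initial form is a power of $z$. This form is monic in $z$, which contradicts $D\times\infty\subseteq\overline{X'}$. This proves (\ref{eq:deg}).

\smallskip\noindent\emph{Step 4: the return to $\A^V$.}
Let $\rho(x,z)=x+z\mathbf e_v$. The change of coordinates $(x,z)\mapsto(\rho(x,z),z)$ preserves degrees and weights, and it turns $\rho$ into the projection along the $z$-axis. Since $x_v$ vanishes on $D$, (\ref{eq:deg}) shows that the point $(-\mathbf e_v,1)$, which spans $\ker\rho$, is not in $X'_\om$. So in the new coordinates $\II(X')$ contains a form $\Psi$ such that $z^{\deg\Psi}$ is a term of $\ini_\om(\Psi)$. Thus $\rho$ is finite on $X'$, and $Y=\rho(X')$ is an irreducible cone of dimension $d$. Lemma~\ref{lem:proj} with $q=1$ gives $Y_\om=\rho(X'_\om)=X_\om\cup D^+$. Assertion (2) follows by applying $\rho$ to the subvarieties found in Step 2.
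\end{proof}

\section{Sufficient conditions in arbitrary codimension}

We work with the following orders. Let $V=U_0\sqcup U_1\sqcup\cdots\sqcup U_r$, where either $U_0=\emptyset$ (the \emph{affine case}) or $U_0=\{0\}$ (the \emph{homogeneous case}). For $\ell\ge1$, fix a monomial order on $k[U_\ell]$ that refines a real weight vector with positive entries. The \emph{product order} on $k[V]$ compares two monomials by their factors in the last block $U_\ell$ in which they differ. An order that respects total degree is a product order with one block. The lexicographic order is a product order whose blocks are single variables.

Set $V_\ell=U_0\cup\cdots\cup U_\ell$ and $\D_\ell=\D|_{V_\ell}$. Let $\om^\ell\in\RR^{V_\ell}$ be the weight vector of $U_\ell$, extended by zero on $V_{\ell-1}$. The order on $k[V_\ell]$ refines $\om^\ell$.

\begin{defin}\label{def:adm}
A passage from a facet $G\cup\{u\}$ of $\D_\ell$ to an adjacent facet $G\cup\{v\}$ is an \emph{ascent} if $v\in U_\ell$ and, in the homogeneous case, $\om^\ell_v>\om^\ell_g$ for some $g\in G$. The complex $\D$ is \emph{admissible} if $U_0\in\D$ and the following hold for $1\le\ell\le r$.
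\begin{enumerate}
\item[(A1)] All facets of $\D_{\ell-1}$ have the same link in $\D$.
\item[(A2)] There is $E_\ell\subseteq U_\ell$ such that the sets $H\cup E_\ell$, for $H$ a facet of $\D_{\ell-1}$, are facets of $\D_\ell$, and every facet of $\D_\ell$ can be reached from one of them by a sequence of ascents.
\end{enumerate}
\end{defin}

By induction, (A2) implies that each $\D_\ell$ is pure.

The two cases are related as follows. Let $P$ be a prime in the affine case, and let $P^h$ be its homogenization with a new variable $x_0$, which forms the block $U_0$. Every homogeneous prime not containing $x_0$ arises in this way. For forms, setting $x_0=1$ commutes with taking the leading monomial. Hence
\begin{equation}\label{eq:link}
\D(P)=\lk_{\D(P^h)}\{0\}.
\end{equation}

\begin{theorem}\label{thm:suff}
Let $k$ be any field, fix a product order, and let $\D$ be admissible. Then $\D=\D(P)$ for a prime ideal $P\subseteq k[V]$ that is defined over the prime field and remains prime over every extension of it. In the homogeneous case $P$ can be taken homogeneous.
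\end{theorem}

\begin{proof}
Initial ideals are unaffected by field extension, so we may assume that $k$ is a prime field. If $\D$ is admissible in the affine case, then the simplicial cone over $\D$ with apex $0$ is admissible in the homogeneous case, since we can take $g=0$ in every ascent. By (\ref{eq:link}) it is enough to treat the homogeneous case.

By induction on $\ell$ we construct irreducible cones $X_\ell\subseteq\A^{V_\ell}$ and $Z_\ell(G)\subseteq X_\ell$, for $G\in\D_\ell$, with the following properties.
\begin{enumerate}
\item[(i)] $\D(X_\ell)=\D_\ell$, and $Z_\ell(G)=X_\ell$ for every facet $G$ of $\D_\ell$.
\item[(ii)] $\dim Z_\ell(G)=|G|$ and $G\in\D(Z_\ell(G))$. If $G\subseteq G'$, then $Z_\ell(G)\subseteq Z_\ell(G')$.
\item[(iii)] If $E\subseteq V\setminus V_\ell$ and $G\cup E\in\D$, then $H\cup E\in\D$ for all $H\in\D(Z_\ell(G))$.
\end{enumerate}
For $\ell=0$, let $X_0=Z_0(\{0\})=\A^1$ and let $Z_0(\emptyset)$ be the origin.

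Let $\ell\ge1$, write $\om=\om^\ell$, and let $d$ be the size of the facets of $\D_\ell$. For $G\in\D_\ell$ put
$$L(G)=Z_{\ell-1}(G\cap V_{\ell-1})\times\A^{G\cap U_\ell}\subseteq\A^{V_\ell},$$
where the coordinates indexed by $U_\ell\setminus G$ are zero. This is an irreducible cone with $\om$-homogeneous ideal. Its initial complex is the join of $\D(Z_{\ell-1}(G\cap V_{\ell-1}))$ and the simplex on $G\cap U_\ell$. So the cones $L(G)$ satisfy (ii). They satisfy (iii) as well, by (iii) for $\ell-1$ applied to $G\cap V_{\ell-1}$ and $(G\cap U_\ell)\cup E$. In particular,
\begin{equation}\label{eq:L}
G\in\D(L(G))\subseteq\D_\ell.
\end{equation}

Call a set $\mathcal F$ of facets of $\D_\ell$ \emph{realized} if there is an irreducible cone $X$ of dimension $d$ such that $X_\om=\bigcup_{F\in\mathcal F}L(F)$ and $X\supseteq L(G)$ for every ridge $G$ of a member of $\mathcal F$. The set of all facets $H\cup E_\ell$ in (A2) is realized by $X_{\ell-1}\times\A^{E_\ell}$, because this cone equals $L(H\cup E_\ell)$ for every $H$.

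Suppose that $\mathcal F$ contains these facets, is realized by $X$, and is not the set of all facets. By (A2) there is an ascent from some $G\cup\{u\}\in\mathcal F$ to some $G\cup\{v\}\notin\mathcal F$. Let $D=L(G)\subseteq X$. Then $x_v$ vanishes on $D$. There is $g\in G$ with $\om_g<\om_v$, and $x_g\notin\II(D)$ by (\ref{eq:L}). Let $\mathcal D$ consist of the cones $L(G')$ for the ridges $G'$ of members of $\mathcal F$, and let $\mathcal C$ consist of the cones $L(G\setminus\{i\})$ for $i\in G$. We have
$$D^+=L(G\cup\{v\}),\qquad L(G\setminus\{i\})^+=L((G\setminus\{i\})\cup\{v\}).$$
So the cone $Y$ given by Theorem~\ref{thm:attach} realizes $\mathcal F\cup\{G\cup\{v\}\}$.

After finitely many steps we obtain a cone $X_\ell$ that realizes the set of all facets. By (\ref{eq:L}),
$$\D(X_\ell)=\D((X_\ell)_\om)=\bigcup_F\D(L(F))=\D_\ell.$$
Set $Z_\ell(G)=X_\ell$ if $G$ is a facet, and $Z_\ell(G)=L(G)$ otherwise. A face $G$ that is not a facet lies in a ridge, so $L(G)\subseteq X_\ell$. This gives (i) and (ii). Property (iii) remains to be checked only when $G$ is a facet. If $\ell<r$ it follows from (A1) for $\ell+1$, and if $\ell=r$ it is trivial. This completes the induction, and we take $P=\II(X_r)$.
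\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition on $R/I$ says that $\D=\D(I)$ is pure and strongly connected. It is necessary by Theorem~\ref{thm:KS}. For the converse, use the affine case with $r=1$. Then $\D_0=\{\emptyset\}$, so (A1) is trivial. Every passage between adjacent facets is an ascent, so (A2) holds with $E_1$ any facet. Theorem~\ref{thm:suff} gives a prime $P$ with $\D(P)=\D$, that is, $\sqrt{\ini(P)}=\sqrt I$.
\end{proof}

The same proof works for every order that refines a positive weight vector.

\section{Necessary conditions}

In this section $k$ is arbitrary. Given a weight vector $\om$ and a nonempty facet $F$, let $c(F)=\min_{i\in F}\om_i$ and $B(F)=\{i\in F:\om_i=c(F)\}$. The next proposition produces the ascents required by (A2).

\begin{prop}\label{prop:descend}
Let $P\subseteq k[V]$ be a homogeneous prime, and suppose that the order refines a vector $\om\ge0$. Let $V'=\{i:\om_i=0\}$, and assume that $x_i\notin P$ for some $i\in V'$. Let $F$ be a facet of $\D=\D(P)$ such that $B=B(F)$ is not a facet of $\D|_{V'}$. Then there is a sequence of adjacent facets $F=F_0,F_1,\ldots,F_m$, all containing $B$, such that $F_m$ has a vertex $u\notin B$ with $\om_u\le c(F)$.
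\end{prop}

\begin{proof}
Let $A=k[V]/P$ and $d=\dim A$, and let $\mathcal G$ be the reduced Gr\"obner basis of $P$. Replace $\om$ by a nonnegative integer vector with the same zero entries and the same order relations among its entries, such that the leading monomial of each element of $\mathcal G$ still has maximal weight. Choose also $w\in\ZZ^V$ for which it is the only monomial of maximal $w$-weight. Write $c=c(F)$, and set
$$y_i=s^{\om_i-c}\,t^{w_i}x_i,\qquad S=k[s,t,\ y_i:i\in V]\subseteq A[s^{\pm1},t^{\pm1}].$$
This is a domain of dimension $d+2$. The elements of $\mathcal G$ are homogeneous, so each of them expresses its leading monomial in the $y_i$ as a combination of smaller monomials with coefficients in $t\,k[s,t]$. Hence the standard monomials in the $y_i$ form a $k[s,t]$-basis of $S$, and $S/(s,t)\cong k[V]/\ini(P)$. For $G\in\D$ let $\fp_G=(s,t,\ y_i:i\notin G)$, so that $S/\fp_G\cong k[G]$.

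Grade $S$ by the exponent of $s$. Thus $\deg s=1$, $\deg t=0$ and $\deg y_i=\om_i-c$. The normalization $T$ of $S$ is finite over $S$ and $\ZZ$-graded, and primes of $T$ that lie over graded primes are graded. Choose primes $\fP_0\subseteq\fM$ of $T$ over $\fp_F\subseteq\fp_B$. The domain $T/\fM$ is integral over $k[B]$, which lives in degree zero. So $\fM$ contains all homogeneous elements of nonzero degree.

Let $\mathcal P$ be the set of minimal primes of $(s,t)T$ contained in $\fM$. It contains $\fP_0$. Each $\fP\in\mathcal P$ has dimension $d$, so it lies over $\fp_{F(\fP)}$ for a facet $F(\fP)\supseteq B$. By Theorem~\ref{thm:groth}, each $F(\fP)$ is joined to $F$ by a sequence of adjacent facets containing $B$. So if the proposition fails, then
\begin{equation}\label{eq:contra}
\om_i>c\quad\text{for all }\fP\in\mathcal P\text{ and all }i\in F(\fP)\setminus B.
\end{equation}
We assume this and show that $B$ is a facet of $\D|_{V'}$.

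First we show that $T$ vanishes in negative degrees. Let $T'$ be the localization of $T$ at $T_0\setminus\fM$. Then $T'_0$ is local, $T'$ is a finitely generated $T'_0$-algebra, and each $T'_j$ is a finite $T'_0$-module. The minimal primes of $(s,t)T'$ are graded, so they are the extensions of the members of $\mathcal P$. By (\ref{eq:contra}), each $T/\fP$ is integral over a nonnegatively graded ring, and so it is nonnegatively graded. Thus the homogeneous elements of negative degree in $T'/(s,t)$ are nilpotent, and the degrees in this ring are bounded below. So there is $j_0$ such that $T'_j=sT'_{j-1}+tT'_j$ for all $j\le j_0$. Nakayama's lemma gives $T'_j=sT'_{j-1}$ for these $j$, and hence $T'_j\subseteq\bigcap_i s^iT'=0$. Since $T'$ is a domain, it vanishes in all negative degrees.

For some $i\in V'$ the element $y_i$ is nonzero, and it has degree $-c$. Hence $c=0$ and $B\subseteq V'$. Let $e=\dim k[V']/(P\cap k[V'])$. Then $S_0=k[t,\ y_i:i\in V']$ has dimension $e+1$, and $T_0$ is finite over it. Choose a prime $\mathfrak n\subseteq\fM\cap T_0$ of $T_0$ minimal over $t$. Then $\mathfrak N=\mathfrak n+T_{>0}$ is a prime of dimension $e$ with $(s,t)\subseteq\mathfrak N\subseteq\fM$. It contains a member of $\mathcal P$, so by (\ref{eq:contra}) it contains $y_i$ for every $i\notin B$. Therefore $e\le|B|$. On the other hand, the variables of a face are algebraically independent modulo $P$, so no face of $\D|_{V'}$ has more than $e$ elements. Thus $B$ is a facet of $\D|_{V'}$, a contradiction.
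\end{proof}

\begin{theorem}\label{thm:nec}
Fix a product order on $k[V]$. In the affine case, the initial complex of every prime is admissible. In the homogeneous case, the initial complex of every homogeneous prime not containing $x_0$ is admissible.
\end{theorem}

\begin{proof}
We begin with the homogeneous case. Let $\D=\D(P)$ and $P_\ell=P\cap k[V_\ell]$. A product order eliminates the later blocks, so $\D(P_\ell)=\D_\ell$. In particular $\{0\}\in\D$, and each $\D_\ell$ is pure by Theorem~\ref{thm:KS}. Fix $\ell\geq1$.

Regard the elements of $P$ as polynomials in the variables outside $V_{\ell-1}$, with coefficients in $k[V_{\ell-1}]$. For $E\subseteq V\setminus V_{\ell-1}$, let $J_E$ consist of $0$ and the leading coefficients of those elements whose leading monomial lies in $k[E]$. This is an ideal containing $P_{\ell-1}$. For $H\subseteq V_{\ell-1}$, we have $H\cup E\in\D$ if and only if $\ini(J_E)$ contains no monomial of $k[H]$. An ideal strictly containing $P_{\ell-1}$ has smaller dimension. So for a facet $H$ of $\D_{\ell-1}$,
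\begin{equation}\label{eq:JE}
H\cup E\in\D\iff J_E=P_{\ell-1}.
\end{equation}
The right side does not involve $H$, which proves (A1).

Let $\kappa$ be the fraction field of $k[V_{\ell-1}]/P_{\ell-1}$, and let $Q$ be the prime generated by the image of $P_\ell$ in $\kappa[U_\ell]$. After clearing denominators, a nonzero element of $Q$ lifts to $P_\ell$, and we may delete from the lift the terms whose coefficients lie in $P_{\ell-1}$. Hence, for $E\subseteq U_\ell$, we have $E\in\D(Q)$ if and only if $J_E=P_{\ell-1}$. By (\ref{eq:JE}), $\lk_{\D_\ell}H=\D(Q)$ for every facet $H$ of $\D_{\ell-1}$. This complex is strongly connected by Theorem~\ref{thm:KS}. Let $E_\ell$ be one of its facets.

We now show that every facet $F$ of $\D_\ell$ can be reached as required in (A2). Use $\om=\om^\ell$, and argue by induction on the pair $(c(F),-|B(F)|)$, ordered lexicographically. Suppose first that $H=B(F)$ is a facet of $\D_{\ell-1}$. Then $H\cup E_\ell$ is joined to $F$ by adjacent facets containing $H$. Each step is an ascent, because $H$ is nonempty and has weight zero.

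Otherwise, apply Proposition~\ref{prop:descend} to $P_\ell$, and take a sequence $F=F_0,\ldots,F_m$ with $m$ minimal. Either $c(F_m)<c(F)$, or $c(F_m)=c(F)$ and $B(F_m)\supsetneq B(F)$. So $F_m$ can be reached, by induction. By the minimality of $m$, every vertex of $F_0,\ldots,F_{m-1}$ outside $B(F)$ has weight greater than $c(F)$. Since all the $F_i$ contain $B(F)$, each step from $F_i$ to $F_{i-1}$ is an ascent. This proves (A2).

In the affine case, $\D(P^h)$ is admissible by what we have just shown, and $\D(P)$ is the link of $0$ in it by (\ref{eq:link}). Condition (A1) passes to this link. An ascent never introduces the vertex $0$, so a sequence of ascents that ends at a facet containing $0$ consists of facets containing $0$. Hence (A2) passes to the link as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Let $\D=\D(P)$ with $P$ a homogeneous prime. Discard the variables that lie in $P$. Choose a vector $\om$ with distinct entries such that $\ini_\om(P)=\ini(P)$. Since $P$ is homogeneous, we may subtract a constant from all entries so that the smallest one is zero. Call the corresponding variable $x_0$. We may replace the order by a product order with $U_0=\{0\}$, $r=1$ and $\om^1=\om$. By Theorem~\ref{thm:nec}, $\D$ is pure and every facet can be reached by ascents from a single facet $F_0$ containing $0$.

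List the vertices by increasing weight, so that $v_1=0$. An ascent never introduces $v_1$. So every facet containing $v_1$ is joined to $F_0$ through facets containing $v_1$, which is (1). For $i>1$, take a facet containing $v_i$ and a sequence of ascents from $F_0$ to it. Consider the longest final segment of the sequence in which all facets contain $v_i$. Its first facet is either $F_0$ or the result of an ascent that introduces $v_i$. In both cases it contains an earlier vertex, which gives (2).

Conversely, assume that $\D$ is pure and satisfies (1) and (2). Take $U_0=\{v_1\}$ and $r=1$, give $v_i$ the weight $i-1$, and give any remaining variables positive weights. Fix a facet $F_0$ containing $v_1$. We show that every facet $F$ can be reached from $F_0$ by ascents, using induction on the first vertex $v_i$ of $F$. For $i=1$ this follows from (1). For $i>1$, condition (2) gives a sequence of adjacent facets containing $v_i$ that leads from $F$ to a facet with an earlier vertex. Stop at the first such facet. It can be reached by induction, and the reversed sequence consists of ascents, with $g=v_i$. So $\D$ is admissible and Theorem~\ref{thm:suff} applies.
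\end{proof}

\begin{cor}\label{cor:CM}
Let $I\subseteq R$ be a monomial ideal such that $R/I$ is Cohen--Macaulay of dimension at least two. Then $\sqrt I=\sqrt{\ini(P)}$ for some homogeneous prime $P\subseteq R$ and some monomial order.
\end{cor}

\begin{proof}
The ring $R/\sqrt I$ is Cohen--Macaulay by \cite[Proposition 3.1]{T}. So $\D(I)$ is pure and connected, and the links of its vertices are Cohen--Macaulay, hence strongly connected. List the vertices so that each one after the first is joined by an edge to an earlier one, and apply Theorem~\ref{thm:homog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
Use the affine case with $U_i=\{i\}$. The conditions are necessary by Theorem~\ref{thm:nec}. Conversely, they give (A1), and they imply that every $\D_i$ is pure. We check (A2). If $H\cup\{i\}\in\D$ for one facet $H$ of $\D_{i-1}$, then this holds for all of them. By purity these sets are all the facets of $\D_i$, and we take $E_i=\{i\}$. Otherwise we take $E_i=\emptyset$. Then every facet of $\D_i$ that is not in $\D_{i-1}$ has the form $G\cup\{i\}$ with $G$ a ridge of $\D_{i-1}$, so it is reached by one ascent. Theorem~\ref{thm:suff} now applies.

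For the last assertion use the homogeneous case, with $x_1$ in the role of $x_0$. The only new requirement is that the ridges $G$ above be nonempty. This holds if $\{1,2\}\in\D$. If $\{1,2\}\notin\D$, then the facet $\{2\}$ of $\D|_{\{1,2\}}$ cannot be reached from $\{1\}$, so $\D$ is not admissible.
\end{proof}

\section{Examples}

The first example gives an explicit prime in a case that generic linkage does not reach. The others show that Theorem~\ref{thm:main} cannot be strengthened in three natural directions.

\begin{ex}
The ideal $I=\langle ad,ace,bcd,bce\rangle\subseteq R=k[a,b,c,d,e]$ has facets $cde$, $bde$, $abe$, $abc$. It is strongly connected but not Cohen--Macaulay, and Taylor \cite[Section 4]{T} observes that the second generic link fails for it. Theorem~\ref{thm:main} applies. In this small case we can also find a prime directly, by combining a toric degeneration with the projection in Step 4 of the proof of Theorem~\ref{thm:attach}.

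Let $(y_1,\ldots,y_6)=(u,v,uw,vw,uw^2,vw^2)$. The relations among the $y_i$ are the $2\times2$ minors of
$$\begin{bmatrix}y_1&y_2&y_3&y_4\\ y_3&y_4&y_5&y_6\end{bmatrix}.$$
For the weights $(6,3,2,2,3,6)$, their initial forms are the monomials $y_iy_j$ with $j\ge i+3$. These generate the initial ideal, because both quotients have Hilbert series $(1+3t)/(1-t)^3$. The facets are $123$, $234$, $345$, $456$. Let $P$ be the kernel of the map $R\to k[u,v,w]$ given by
$$a\mapsto y_5^2,\quad b\mapsto y_4^3,\quad c\mapsto y_1+y_6,\quad d\mapsto y_2^2,\quad e\mapsto y_3^3.$$
These five polynomials have weight $6$, and their only common zero on the four coordinate spaces is the origin. By the graded Nakayama lemma, the ring (\ref{eq:rees}) of the scroll is finite over that of $R/P$ for $\om=(6,\ldots,6)$. By lying over, $\VV(\ini_\om P)$ is the image of the four coordinate spaces, which is $\VV(I)$. Hence $\sqrt{\ini(P)}=I$ for every order that respects total degree.
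\end{ex}

\begin{ex}\label{ex:radical}
The radical is needed. Let $I=\langle xy,xz,abcz\rangle\subseteq k[a,b,c,x,y,z]$, so that
$$I=\langle x,z\rangle\cap\langle y,z\rangle\cap\langle x,a\rangle\cap\langle x,b\rangle\cap\langle x,c\rangle.$$
This ideal has codimension two and multiplicity five. It is Cohen--Macaulay, being generated by the maximal minors of
$\left[\begin{smallmatrix}z&-y&0\\0&abc&-x\end{smallmatrix}\right]$.
Suppose that $I=\ini(P)$ for a prime $P$ and an order that respects total degree. Then $P$ contains two quadratic polynomials with leading monomials $xy$ and $xz$. They are irreducible, since $P$ contains no polynomial of degree one, and so they are coprime. Thus the homogenization of $P$ has codimension two and contains a regular sequence of two quadrics. Its multiplicity is then at most four, a contradiction.
\end{ex}

\begin{ex}\label{ex:homog}
The prime cannot always be homogeneous. Let $\D$ be the complex on $\ZZ/9\ZZ$ with the eighteen facets
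$$\{i,i+1,i+2\},\qquad\{i,i+1,i+4\}\qquad(i\in\ZZ/9\ZZ).$$
The facets of the first kind form a closed strip, and each facet of the second kind is adjacent to one of them. So $\D$ is strongly connected. The link of $0$ has the edges $12$, $18$, $78$, $14$, $38$ and $56$, and the last of these meets none of the others. By symmetry, no vertex has a connected link. By Theorem~\ref{thm:homog}, $\D$ is not the initial complex of a homogeneous prime for any field or any monomial order.
\end{ex}

\begin{ex}\label{ex:order}
The order matters. The path with edges $12$, $24$, $34$ has the ideal $\langle x_1x_3,x_1x_4,x_2x_3\rangle$, which is Cohen--Macaulay of codimension two. The facets $12$ and $3$ of its restriction to $\{1,2,3\}$ have different links. So it is not the initial complex of a prime for the lexicographic order with $x_1<\cdots<x_4$.

Finally, consider the path with edges $13$, $34$, $24$. The vertices $1$ and $2$ have different links, so (A1) fails for every product order with $U_1=\{1,2\}$ and $U_2=\{3,4\}$. Now take an order that compares first the degree in $x_3,x_4$ and then the degree in $x_1,x_2$. The prime $\langle x_1x_2-1,\ x_1x_4-x_3,\ x_2x_3-x_4\rangle$ has initial ideal $\langle x_1x_2,x_1x_4,x_2x_3\rangle$, because the remaining monomials are distinct in the quotient $k[x_1^{\pm1},x_4]$. Its initial complex is the given path. So Theorem~\ref{thm:nec} does not extend word for word to elimination orders that are not product orders, and we do not know the classification for a fixed order of that kind.
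\end{ex}

\end{document}
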